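\documentclass[aip,jmp]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sharp thresholds for quantum measurement simulability beyond qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A qubit measurement can be simulated by projective, or equivalently two-outcome, measurements exactly when it is jointly measurable with its antipode. Under white noise, the tetrahedral measurement is the last to become simulable.
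We study what becomes of these facts in dimension $d$.
Our main result is that every measurement is two-outcome-simulable at visibility $\frac{1}{d-1}\sqrt{d/(d+1)}$.
Symmetric informationally complete (SIC) measurements attain this value, and no other measurement with at most $d^2$ outcomes does.
For a fixed number of outcomes we obtain a bound attained precisely by equiangular tight frames.
We also extend the antipodal theorem to every dimension, with a loss of visibility, and show that no linear antipode characterises projective simulability when $d\geq3$.
Finally, we prove that under worst-case noise the Hesse SIC is maximally non-projective among irreducibly covariant qutrit measurements.
\end{abstract}

\maketitle

\section{Introduction}

General quantum measurements, described by positive-operator-valued measures (POVMs), are harder to implement than measurements that are projective or have few outcomes.
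Some of them can nevertheless be reproduced by choosing a simple measurement at random and relabelling its result.
The others give an advantage in state discrimination~\cite{biswas}, and limits on the number of outcomes can be tested in Bell experiments~\cite{kleinmann}.
One would therefore like to know which POVMs are hardest to simulate and how much noise they withstand.

For qubits the picture is complete, and projective and two-outcome simulability coincide.
Guerini, Bavaresco, Terra Cunha and Ac\'in~\cite{guerini} proved that a qubit POVM is simulable if and only if it is jointly measurable with its antipodal POVM.
Hirsch \textit{et al.}~\cite{hirsch} showed that every qubit POVM is simulable at visibility $\sqrt{2/3}$, which is the threshold of the tetrahedral measurement~\cite{oszmaniec}.
Ref.~\cite{guerini} combined the two facts to identify the most incompatible antipodal pair, and asked for an analogue of its theorem in higher dimensions.

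For $d\geq3$ the two kinds of simulability differ.
Oszmaniec \textit{et al.}~\cite{oszmaniec} simulated every POVM at visibility $1/d$ with two-outcome projective measurements, and conjectured that symmetric informationally complete (SIC) POVMs are the hardest to simulate projectively.
Projective simulation is now known to be possible at a dimension-independent visibility~\cite{kotowski}, and it is described by hierarchies of semidefinite programs~\cite{brinster,li}.
Cobucci \textit{et al.}~\cite{cobucci} refuted the SIC conjecture for $d=4$.
For $d=3$ their numerical search singled out the Hesse SIC, under both white and worst-case noise.
To our knowledge, the exact worst-case white-noise threshold has not been found for either kind of simulator in any dimension above two.

In this work we find it for two-outcome simulators.
Every POVM in dimension $d$ is two-outcome-simulable at visibility
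\begin{equation}\label{eq:main}
t^*_d=\frac{1}{d-1}\sqrt{\frac{d}{d+1}},
\end{equation}
and every SIC-POVM has exactly this threshold.
So the SIC conjecture, although false for projective simulators, is true for two-outcome ones.
The result is a case of Theorem~\ref{th:main}, which bounds the threshold for each number of outcomes and identifies the equality cases.
Its proof replaces the antipode of a qubit effect by an arbitrary positive operator orthogonal to that effect.

We also return to the question of Ref.~\cite{guerini}.
The antipodal theorem extends to every dimension as a pair of implications (Proposition~\ref{pr:antipode}), but for $d\geq3$ no linear antipode makes it an equivalence (Proposition~\ref{pr:nogo}).
Lastly, we prove a sharp inequality for projective measurements on qutrits (Theorem~\ref{th:hesse}).
It confirms the numerical finding of Ref.~\cite{cobucci} for worst-case noise and irreducibly covariant POVMs.

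\section{Preliminaries}

We work on $\CC^d$ with $d\geq2$.
A POVM is a tuple $\bA=(A_1,\ldots,A_n)$ of positive semidefinite \textit{effects} that sum to $\II$.
It is \textit{trivial} if all effects are multiples of $\II$.
Pure states are identified with rank-one projectors $\psi=|\psi\rangle\langle\psi|$.
Two POVMs $\bA,\bB$ are \textit{jointly measurable} if some POVM $(M_{ab})$ has marginals $\sum_bM_{ab}=A_a$ and $\sum_aM_{ab}=B_b$.
This property is preserved by mixing and by post-processing.

Post-processing of simulators can be absorbed into mixing~\cite{guerini,oszmaniec}.
Hence $\bA$ is \textit{projective-simulable} if it is a convex combination of projective measurements.
It is \textit{two-outcome-simulable} if it is a convex combination of POVMs with at most two non-null effects.
For fixed $n$, the latter POVMs form a compact convex set $\cS$.

We use four standard facts.
\begin{enumerate}
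\item[(F1)] Two-outcome-simulable POVMs are projective-simulable~\cite{davies}.
\item[(F2)] An extremal POVM has at most $d^2$ non-null effects~\cite{dariano}.
\item[(F3)] Let $W_a$ be Hermitian. The maximum of $\sum_a\tr W_aA_a$ over POVMs equals the minimum of $\tr Y$ over Hermitian $Y$ with $Y\geq W_a$ for all $a$. Any optimal $\bA$ and $Y$ satisfy $(Y-W_a)A_a=0$~\cite{holevo,ykl}.
\item[(F4)] A POVM that is jointly measurable with a projective measurement commutes with it~\cite{heinosaari}.
\end{enumerate}

White noise acts on each effect through the self-adjoint map
\begin{equation}
\Phi_t(X)=tX+(1-t)\tr(X)\frac{\II}{d},
\end{equation}
where $t$ is the \textit{visibility}.
It satisfies $\Phi_t\Phi_{t'}=\Phi_{tt'}$ and is invertible for $t\neq0$.
The \textit{two-outcome threshold} of $\bA$ is
\begin{equation}
t_2(\bA)=\max\{t\in[0,1];\ \Phi_t(\bA)\in\cS\}.
\end{equation}
Since $\cS$ is convex and contains the trivial POVMs, $\Phi_t(\bA)\in\cS$ for all $0\leq t\leq t_2(\bA)$.

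We call a POVM \textit{equiangular} if
\begin{equation}
A_a=\frac dn\psi_a,\qquad \tr\psi_a\psi_b=\frac{n-d}{d(n-1)}\quad(a\neq b).
\end{equation}
These POVMs correspond to equiangular tight frames~\cite{strohmer}.
They are orthonormal bases for $n=d$, regular simplices for $n=d+1$, and SIC-POVMs for $n=d^2$.
Finally, for $n\geq d$ we put
\begin{equation}
\tau(d,n)=\sqrt{\frac{n}{d(d-1)(n-1)}}.
\end{equation}
This decreases strictly with $n$, from $\tau(d,d)=1/(d-1)$ to $\tau(d,d^2)=t^*_d$.

\section{Restricting the simulators to two outcomes}

We begin with the upper bound that will turn out to be tight.

\begin{example}\label{ex:upper}
Let $\bA$ be equiangular with common overlap $x$.
If the only non-null effects of $\bB$ are $B_a$ and $B_b$, then
\begin{equation}\label{eq:helstrom}
\sum_c\tr\psi_cB_c=1+\tr(\psi_a-\psi_b)B_a\leq1+\sqrt{1-x}.
\end{equation}
By linearity, the bound holds on all of $\cS$.
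For $\bB=\Phi_t(\bA)$ the left-hand side equals $1+(d-1)t$.
Therefore $t_2(\bA)\leq\sqrt{1-x}/(d-1)=\tau(d,n)$.
\end{example}

\subsection{Two-outcome simulability and joint measurability}

Reversing the generalised Bloch vector of an effect need not preserve positivity when $d\geq3$~\cite{guerini}.
We use instead the universal state inversion~\cite{rungta},
\begin{equation}
\bar X=\frac{\tr(X)\II-X}{d-1}.
\end{equation}
It sends each POVM $\bA$ to a POVM $\bar\bA$, which for qubits is the antipodal measurement of Ref.~\cite{guerini}.

\begin{prop}\label{pr:antipode}
Let $\bA$ be a POVM on $\CC^d$.
If $\bA$ is projective-simulable, then $\{\bA,\bar\bA\}$ is jointly measurable.
If $\{\bA,\bar\bA\}$ is jointly measurable, then $t_2(\bA)\geq1/(d-1)$, and this constant is optimal.
\end{prop}

\begin{proof}
A projective measurement commutes with its antipode, so the first claim follows by mixing.

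Now let $(M_{ab})$ be a joint measurement for $\{\bA,\bar\bA\}$.
With probability $\tr(M_{ab})/d$, perform the two-outcome measurement that outputs $a$ on the effect $M_{ab}/\tr M_{ab}$ and $b$ on its complement.
The total effect of outcome $a$ is
\begin{equation}
\frac1d\sum_b\left[M_{ab}+\tr(M_{ba})\II-M_{ba}\right]=\frac1d\left[A_a+\tr(A_a)\II-\bar A_a\right]=\Phi_{1/(d-1)}(A_a).
\end{equation}
A measurement in an orthonormal basis shows optimality, by Example~\ref{ex:upper}.
\end{proof}

For $d=2$ the visibility is one, and with (F1) this is Theorem~1 of Ref.~\cite{guerini}.
We now drop the hypothesis of joint measurability and ask how far below $1/(d-1)$ the threshold can fall.

\subsection{Antipodal families}

The antipode of a rank-one qubit effect is, up to scale, the only positive operator orthogonal to it.
This is the property that we generalise.
We say that $\bZ=(Z_1,\ldots,Z_n)$ is an \textit{antipodal family} of $\bA$ if
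\begin{equation}
Z_a\geq0\quad\text{and}\quad Z_aA_a=0\quad\text{for all }a.
\end{equation}
Thus outcome $a$ conclusively excludes the unnormalised state $Z_a$, in the sense of Ref.~\cite{exclusion}.
For $0<t<1$ we write
\begin{equation}
z_a=\tr Z_a,\qquad \hat Z_a=Z_a-(1-t)z_a\frac{\II}{d}=t\,\Phi_t^{-1}(Z_a),\qquad \cL(\bB)=\sum_a\tr B_a\hat Z_a.
\end{equation}
Note that $\tr\hat Z_a=tz_a$.
The next lemma shows that, in the worst case over POVMs, antipodal families are the only witnesses we need.

\begin{lemma}\label{le:dual}
Fix $n$ and $0<t<1$.
\begin{enumerate}
\item[(i)] Suppose that $t_2(\bA')<t$ for some $n$-outcome POVM $\bA'$. Then some extremal $n$-outcome POVM has an antipodal family with $\cL>0$ on $\cS$.
\item[(ii)] Suppose that all $n$-outcome POVMs have $t_2\geq t$, and that $t_2(\bA)=t$. Then $\bA$ has an antipodal family $\bZ\neq0$ with $\cL\geq0$ on $\cS$.
\end{enumerate}
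\end{lemma}

\begin{proof}
The set $\cK=\Phi_t^{-1}(\cS)$ is compact and convex.
It lies in the affine space of Hermitian tuples $\bC$ with $\sum_aC_a=\II$.
Consider a functional $W(\bC)=\sum_a\tr W_aC_a$ and a POVM $\bA$ that maximises it among POVMs.
By (F3), $Z_a=Y-W_a$ is an antipodal family of $\bA$, and $\tr Y=W(\bA)$.
For $\bB=\Phi_t(\bC)$ with $\bC\in\cK$, we then have
\begin{equation}\label{eq:dual}
\cL(\bB)=t\sum_a\tr Z_aC_a=t\,[W(\bA)-W(\bC)].
\end{equation}

In case (i), $\bA'\notin\cK$.
Choose $W$ with $W(\bA')>\max_{\cK}W$, and let $\bA$ be an extremal maximiser of $W$.
Then Eq.~(\ref{eq:dual}) is positive.

In case (ii), $\cK$ contains all POVMs.
It does not contain $\Phi_{t'/t}(\bA)$ for $t<t'\leq1$, so $\bA$ is a boundary point of $\cK$.
Choose a non-constant $W$ whose maximum over $\cK$ is attained at $\bA$.
Then $\bA$ also maximises $W$ among POVMs, and Eq.~(\ref{eq:dual}) is non-negative.
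Since $W$ is not constant, the $W_a$ are not all equal, so $\bZ\neq0$.
\end{proof}

\subsection{The most robust measurements}

It remains to defeat every antipodal family with a two-outcome measurement.
We construct one candidate for each pair of outcomes and average over the pairs.
For qubits this is the kind of averaging used to prove Jung's theorem~\cite{jung}, and the problem is that of Gr\"unbaum's expansion constant~\cite{grunbaum} for balls of unequal radii.
In higher dimensions the important point is that the candidates are linear in the effects, so that their average can be computed.

\begin{lemma}\label{le:key}
Let $N\geq\max\{d,3\}$ and $t=\tau(d,N)$.
Let $\bA$ have at most $N$ non-null effects, and let $\bZ$ be an antipodal family of $\bA$ with $z_a>0$ whenever $A_a\neq0$.
Then $\cL(\bB)\leq0$ for some $\bB\in\cS$.
The inequality can be made strict unless the non-null effects of $\bA$ form an equiangular POVM with $N$ outcomes.
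\end{lemma}

\begin{proof}
All indices run over the non-null effects.
Write $A_a=d\,p_a\sigma_a$ with $\sigma_a$ a density operator, so that
\begin{equation}\label{eq:frame}
\sum_ap_a=1,\qquad\sum_ap_a\sigma_a=\frac{\II}{d},\qquad\tr\sigma_aZ_a=0.
\end{equation}
For $a\neq b$ define
\begin{gather}
x_{ab}=\tr\sigma_a\sigma_b,\qquad v_{ab}=\frac{(z_a-z_b)^2}{4z_az_b},\qquad\kappa_{ab}=\sqrt{z_az_b\,(v_{ab}+1-x_{ab})},\\
K_{ab}=z_a\sigma_a-z_b\sigma_b-\frac{z_a-z_b}{2}\II.
\end{gather}

We first check that $\|K_{ab}\|\leq\kappa_{ab}$.
If $\sigma_a$ and $\sigma_b$ are pure, $K_{ab}$ has eigenvalues $\pm\kappa_{ab}$ on a two-dimensional subspace containing both states.
On the complement it equals $-(z_a-z_b)/2$, whose modulus is at most $\kappa_{ab}$.
For mixed states, decompose both into pure states and use the convexity of the norm and the concavity of the square root.

So the effects $\frac12(\II+K_{ab}/\kappa_{ab})$ for outcome $a$ and $\frac12(\II-K_{ab}/\kappa_{ab})$ for outcome $b$ define a POVM $\bB^{(ab)}\in\cS$.
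If $\kappa_{ab}=0$, then $K_{ab}=0$ and we take both effects to be $\II/2$.
In either case,
\begin{equation}
2\kappa_{ab}\,\cL(\bB^{(ab)})=t\kappa_{ab}(z_a+z_b)-\tr K_{ab}(\hat Z_b-\hat Z_a).
\end{equation}
Using $\tr\sigma_aZ_a=\tr\sigma_bZ_b=0$ and $\tr(\hat Z_b-\hat Z_a)=t(z_b-z_a)$, we find
\begin{equation}
\tr K_{ab}(\hat Z_b-\hat Z_a)=z_a\tr\sigma_aZ_b+z_b\tr\sigma_bZ_a+\left(\frac{1-t}{d}+\frac t2\right)(z_a-z_b)^2.
\end{equation}

Now sum over ordered pairs, and set
\begin{equation}
\Sigma=\sum_{a\neq b}\frac{p_ap_b}{z_az_b}\,\kappa_{ab}\,\cL(\bB^{(ab)}),\qquad v=\sum_{a\neq b}p_ap_bv_{ab}.
\end{equation}
Eq.~(\ref{eq:frame}) gives $\sum_{a\neq b}p_ap_b\tr(\sigma_aZ_b)/z_b=1/d$, because the omitted diagonal terms vanish.
Since $z_a+z_b=2\sqrt{z_az_b(v_{ab}+1)}$, we obtain
\begin{equation}\label{eq:sigma}
\Sigma=t\sum_{a\neq b}p_ap_b\sqrt{(v_{ab}+1)(v_{ab}+1-x_{ab})}-\frac1d-\left(t+\frac{2(1-t)}{d}\right)v.
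\end{equation}

Put $\alpha=1-1/N$ and $\beta=1-1/d$, so that $t=1/(d\sqrt{\alpha\beta})$.
We have
\begin{align}
\sum_{a\neq b}p_ap_b&=1-\sum_ap_a^2\leq\alpha,\label{eq:alpha}\\
\sum_{a\neq b}p_ap_b(1-x_{ab})&=\beta-\sum_ap_a^2(1-\tr\sigma_a^2)\leq\beta.\label{eq:beta}
\end{align}
By the Cauchy--Schwarz inequality, the sum in Eq.~(\ref{eq:sigma}) is at most $\sqrt{(v+\alpha)(v+\beta)}$.
This function of $v$ is concave and lies below its tangent at zero.
With $g=\sqrt{\alpha/\beta}\geq1$, this gives
\begin{equation}
t\sqrt{(v+\alpha)(v+\beta)}\leq\frac1d+tv+t\,\frac{(g-1)^2}{2g}\,v.
\end{equation}
Moreover $1/t=(d-1)g$, which exceeds one because $N\geq3$.
Therefore
\begin{equation}
\frac{(g-1)^2}{2g}\leq\frac{g-1}{2}\leq\frac{(d-1)g-1}{d}=\frac{1-t}{td}.
\end{equation}
Substituting in Eq.~(\ref{eq:sigma}), we conclude that
\begin{equation}
\Sigma\leq-\frac{1-t}{d}\,v\leq0.
\end{equation}

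If $\Sigma<0$, some $\cL(\bB^{(ab)})$ is negative.
If $\Sigma=0$, then $v=0$ and all the preceding estimates of the sum are equalities.
By Eq.~(\ref{eq:alpha}) there are $N$ effects, all with $p_a=1/N$.
By Eq.~(\ref{eq:beta}) all $\sigma_a$ are pure.
Equality in Cauchy--Schwarz makes $x_{ab}$ constant, and Eq.~(\ref{eq:beta}) then fixes its value.
Hence the POVM is equiangular.
In this case all $\kappa_{ab}$ are positive, so $\Sigma=0$ implies that some $\cL(\bB^{(ab)})\leq0$.
\end{proof}

We can now prove the main result.
The effects may have any rank.

\begin{theo}\label{th:main}
Let $\bA$ be a POVM on $\CC^d$ with $n\geq2$ outcomes.
\begin{enumerate}
\item[(i)] If $n\leq d$, then $t_2(\bA)\geq1/(n-1)$, with equality for every projective measurement with $n$ non-null effects.
\item[(ii)] If $n\geq d$ and $N=\min\{n,d^2\}$, then
\begin{equation}
t_2(\bA)\geq\sqrt{\frac{N}{d(d-1)(N-1)}}.
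\end{equation}
\item[(iii)] If $\max\{d,3\}\leq n\leq d^2$, equality holds in (ii) if and only if $\bA$ is equiangular.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $t=1/(n-1)$ and $p_a=\tr(A_a)/d$.
The operators $E_{ab}=t\,[p_bA_a+p_a(\II-A_b)]$ are positive semidefinite, and they satisfy
\begin{equation}
E_{ab}+E_{ba}=t(p_a+p_b)\II,\qquad\sum_{b\neq a}E_{ab}=tA_a+t(n-2)p_a\II=\Phi_t(A_a).
\end{equation}
This is a two-outcome simulation of $\Phi_t(\bA)$.
If $\bA$ is projective, choose $\psi_a$ in the range of $A_a$.
Then Eq.~(\ref{eq:helstrom}) with $x=0$ shows that a simulation at visibility $t'$ requires $1+(n-1)t'\leq2$.

(ii) The case $N=2$ is trivial.
Let $N\geq3$ and $t=\tau(d,N)$, and suppose that the bound fails for some POVM.
Lemma~\ref{le:dual}(i) gives an extremal POVM and an antipodal family with $\cL>0$ on $\cS$.
By (F2), that POVM has at most $N$ non-null effects.
Evaluating $\cL$ on the trivial POVM that always outputs $a$ gives $tz_a>0$.
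So Lemma~\ref{le:key} applies, and we have a contradiction.

(iii) Equiangular POVMs attain the bound by Example~\ref{ex:upper}.
Conversely, let $t_2(\bA)=t=\tau(d,n)$.
No effect is null, since otherwise deleting it and applying (i) or (ii) would give a larger threshold.
Lemma~\ref{le:dual}(ii) provides an antipodal family $\bZ\neq0$ of $\bA$ with $\cL\geq0$ on $\cS$.

Choose $a$ with $z_a>0$, and suppose that $z_b=0$ for some $b$.
The POVM with effects $B_a=A_a/\tr A_a$ and $B_b=\II-B_a$ would then have $\cL=-(1-t)z_a/d<0$.
Hence all $z_b$ are positive, and Lemma~\ref{le:key} shows that $\bA$ is equiangular.
\end{proof}

\begin{coro}\label{co:sic}
Every POVM on $\CC^d$ is two-outcome-simulable, and hence projective-simulable, at the visibility $t^*_d$ of Eq.~(\ref{eq:main}).
Some POVM has $t_2=t^*_d$ if and only if a SIC-POVM exists in dimension $d$.
Among POVMs with at most $d^2$ outcomes, exactly the SIC-POVMs have this threshold.
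\end{coro}

\begin{proof}
The only claim not contained in Theorem~\ref{th:main} and (F1) is that a SIC-POVM exists whenever the value is attained.
Decompose a POVM with $t_2=t^*_d$ into extremal POVMs.
By the convexity of $\cS$, one of them has $t_2\leq t^*_d$.
By (F2) and Theorem~\ref{th:main}, it is a SIC-POVM once its null effects are removed.
\end{proof}

Exact SIC-POVMs are known for all $d\leq57$, and a recent preprint of Radchenko and Wheeler gives a proof of existence for every $d$; see Ref.~\cite{varadarajan} for an account of both.
Given that result, $t^*_d$ is the exact worst-case threshold in every dimension.
None of our proofs depends on it.

\begin{example}
For qubits, Theorem~\ref{th:main} gives $\sqrt3/2$ for three outcomes, attained only by the trine.
For four outcomes it gives the value $\sqrt{2/3}$ of Ref.~\cite{hirsch}, attained only by the tetrahedron.
For qutrits it gives $t^*_3=\sqrt3/4$.
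All qutrit SIC-POVMs share this value, although their projective thresholds differ~\cite{cobucci}.
\end{example}

The theorem also determines how much is lost in minimum-error state discrimination by using only two outcomes.

\begin{coro}
For any ensemble of states on $\CC^d$, some two-outcome measurement achieves at least a fraction
\begin{equation}
\frac1d\left(1+\sqrt{\frac{d}{d+1}}\right)
\end{equation}
of the optimal success probability.
The equiprobable states of a SIC attain this fraction.
\end{coro}

\begin{proof}
Since $\tr(A_a)\II\geq A_a$, we have $\Phi_t(A_a)\geq[t+(1-t)/d]A_a$.
Apply this to an optimal POVM with $t=t^*_d$, and take the best simulator in its decomposition.
For SIC states, the SIC-POVM succeeds with probability $1/d$.
By Eq.~(\ref{eq:helstrom}), two outcomes give at most $(1+\sqrt{d/(d+1)})/d^2$.
\end{proof}

\section{Restricting the simulators to be projective}

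\subsection{The Hesse measurement}

For qutrits a projective simulator can use three outcomes, so we average over triples instead of pairs.
Up to unitary or antiunitary equivalence, every qutrit SIC consists of the nine vectors
\begin{equation}\label{eq:family}
\frac{1}{\sqrt2}\left(|j+1\rangle-e^{i\theta}\omega^k|j+2\rangle\right),\qquad j,k\in\mathbb{Z}_3,\quad\omega=e^{2\pi i/3},
\end{equation}
for some $\theta\in[0,\pi/9]$~\cite{zhu,szollosi,hughston}.
The \textit{Hesse SIC} is the case $\theta=0$.

Ref.~\cite{cobucci} certifies that a rank-one POVM with effects proportional to $\psi_a$ is non-projective through the witness $\frac13\sum_a\tr\psi_aB_a$, which equals one on the POVM itself.
For the Hesse SIC, its maximum over projective measurements is known~\cite{feng,cobucci} to be
\begin{equation}
F_H=\frac49\left(1+\cos\frac\pi9\right)\approx0.8621.
\end{equation}
We show that no qutrit POVM has a smaller maximum.
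The simulators are pretty good measurements~\cite{hausladen}.
Averaging determinants over a resolution of the identity is a classical method~\cite{pelczynski}; here we also need their fourth moment.

\begin{theo}\label{th:hesse}
Let $\psi_1,\ldots,\psi_n$ be pure qutrit states with $\sum_ap_a\psi_a=\II/3$ and all $p_a>0$.
Then
\begin{equation}
\max_{\bP\ \mathrm{projective}}\ \frac13\sum_a\tr\psi_aP_a\geq F_H.
\end{equation}
If $n\leq9$, equality holds if and only if the states form the Hesse SIC.
\end{theo}

\begin{proof}
By Carath\'eodory's theorem we may assume that $n\leq9$.
Draw labels $a,b,c$ independently with the probabilities $p$.
Let $G$ be the Gram matrix of the three vectors, and put
\begin{gather}
x_{ab}=\tr\psi_a\psi_b,\qquad u=x_{ab}+x_{bc}+x_{ca},\qquad\zeta=\tr\psi_a\psi_b\psi_c,\\
D=\det G=1-u+2\operatorname{Re}\zeta,\qquad s=\tr\sqrt G.
\end{gather}
The polar decomposition gives an orthonormal basis whose overlaps with the three vectors form the matrix $\sqrt G$.
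Measuring in this basis gives the witness a value of at least $s^2/9$.

When $u=3/4$ and $D=3/8$, the eigenvalues of $G$ are $1+\cos(\pi/9+2\pi j/3)$ for $j=0,1,2$.
In that case $s$ equals $s_0=2\sqrt2\cos(\pi/18)$, and $s_0^2/9=F_H$.
If some triple has $s>s_0$, the inequality of the theorem is strict.
We therefore assume that $s\leq s_0$ for all triples, and show that this forces the Hesse SIC.

We first bound $D$.
Let $f=(s^2-3)/2$ be the second elementary symmetric function of the eigenvalues of $\sqrt G$.
Then $f^2=3-u+2s\sqrt D$, so $s$ is a zero of
\begin{equation}
h(y)=\tfrac14(y^2-3)^2-2y\sqrt D-3+u.
\end{equation}
For $y\geq s$ we have $h'(y)\geq2sf-2\sqrt D\geq0$, because $sf\geq9\sqrt D$.
Hence $h(s_0)\geq0$.
Since $h(s_0)=0$ at $(u,D)=(3/4,3/8)$, this says that
\begin{equation}\label{eq:point}
\sqrt D\leq\sqrt{\frac38}+\frac{u-3/4}{2s_0}.
\end{equation}

Next we compute moments.
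Let $S=\sum_ap_a\psi_a^{\otimes2}$.
This is a state on the six-dimensional symmetric subspace, so
\begin{equation}
\delta:=\EE x_{ab}^2-\frac16=\tr S^2-\frac16\geq0.
\end{equation}
Averaging over $c$ alone sends $x_{ca}$ to $1/3$, $\zeta$ to $x_{ab}/3$, and $D$ to $(1-x_{ab})/3$.
It follows that $\EE D=2/9$ and $\EE[D(u-3/4)]=-\delta$.
Since $\sum_ap_a^2\geq1/9$, we also have
\begin{equation}\label{eq:offdiag}
\sum_{a\neq b}p_ap_b\left(x_{ab}-\tfrac14\right)^2=\delta+\frac1{16}-\frac9{16}\sum_ap_a^2\leq\delta.
\end{equation}
By Cauchy--Schwarz and symmetry,
\begin{equation}
\EE\left[D(u-\tfrac34)^2\right]\leq9\,\EE\left[D(x_{ab}-\tfrac14)^2\right]=3\,\EE\left[(1-x_{ab})(x_{ab}-\tfrac14)^2\right]\leq3\delta.
\end{equation}
Square Eq.~(\ref{eq:point}), multiply by $D$ and average.
This gives
\begin{equation}\label{eq:up}
\EE D^2\leq\frac1{12}-\frac{s_0\sqrt{3/8}-3/4}{s_0^2}\,\delta,
\end{equation}
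where $s_0\sqrt{3/8}>3/4$.

For a bound in the other direction, consider the positive semidefinite linear operator $\cM:X\mapsto\sum_ap_a\psi_a\tr(\psi_aX)$ on the Euclidean space of Hermitian matrices.
We have
\begin{equation}
\EE(1-u)^2=\tfrac16+3\delta,\quad\EE[(1-u)\zeta]=-\tfrac1{18}-\delta,\quad\EE\zeta^2=\tr S^3,\quad\EE|\zeta|^2=\tr\cM^3.
\end{equation}
Expanding $D^2$ then yields
\begin{equation}
\EE D^2=-\frac1{18}-\delta+2\tr S^3+2\tr\cM^3.
\end{equation}
Non-negative numbers satisfy $\sum\lambda^3\sum\lambda\geq(\sum\lambda^2)^2$, so $\tr S^3\geq(1/6+\delta)^2$.
The operator $\cM$ has eigenvalue $1/3$ on $\II$.
Its other eigenvalues sum to $2/3$, and their squares sum to $1/18+\delta$.
So $\tr\cM^3\geq\frac1{27}+\frac32(\frac1{18}+\delta)^2$, and altogether
\begin{equation}\label{eq:low}
\EE D^2\geq\frac1{12}+5\delta^2.
\end{equation}

Eqs.~(\ref{eq:up}) and (\ref{eq:low}) force $\delta=0$ and $\EE D^2=\frac38\EE D$.
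By Eq.~(\ref{eq:offdiag}), the states form a SIC.
Eq.~(\ref{eq:point}) now gives $D\leq3/8$, so $D$ takes only the values $0$ and $3/8$.
In the family (\ref{eq:family}), triples with three different values of $j$ have $D=|1-e^{3i\theta}\omega^m|^2/8$, and every $m\in\mathbb{Z}_3$ occurs.
For $m=0$ this is less than $3/8$, so it vanishes and $\theta=0$.
Thus the states form the Hesse SIC, and its triples with $D=3/8$ attain $s_0$.

Finally, we check that the Hesse SIC does not exceed $F_H$.
Its triples of distinct states have $u=3/4$ and $D\in\{0,3/8\}$, so $s\in\{\sqrt6,s_0\}$.
After a change of phases their Gram matrix is circulant, so $\sqrt G$ has constant diagonal $s/3$.
With $T=\psi_a+\psi_b+\psi_c$, and inverses taken on the support, this reads $\langle\psi_a|T^{-1/2}|\psi_a\rangle=s/3$.
Hence $\psi_a\leq\frac s3T^{1/2}$, and likewise for $b$ and $c$.
A projective measurement has at most three non-null effects, so its witness value is at most $s^2/9\leq F_H$.
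\end{proof}

To interpret the theorem, define the \textit{worst-case-noise threshold} $w(\bA)$ as the largest $w$ for which some projective-simulable $\bB$ satisfies $B_a\geq wA_a$ for all $a$.
Equivalently, $w\bA+(1-w)\bC$ is projective-simulable for some POVM $\bC$.
We call $\bA$ \textit{irreducibly covariant} if a finite group acts on the outcomes and has an irreducible projective unitary representation with $U_gA_aU_g^\dagger=A_{g(a)}$.
This class includes all Weyl--Heisenberg covariant POVMs, of any rank.

\begin{coro}\label{co:hesse}
Every irreducibly covariant qutrit POVM has $w(\bA)\geq F_H$, and the Hesse SIC attains this value.
\end{coro}

\begin{proof}
Suppose that $w(\bA)<F_H$.
By convex separation, there are operators $W_a\geq0$ with
\begin{equation}\label{eq:sep}
\max_{\bP\ \mathrm{projective}}\sum_a\tr W_aP_a<F_H\sum_a\tr W_aA_a.
\end{equation}
Averaging over the group preserves this inequality, so we may take $(W_a)$ covariant.
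An optimal $Y$ in (F3) can then be averaged as well, which gives $Y=y\II$ with $3y\geq\sum_a\tr W_aA_a$.

Split an optimal POVM in (F3) into rank-one terms $3p_j\psi_j$, where term $j$ comes from outcome $a(j)$.
Then $W_{a(j)}\psi_j=y\psi_j$, and hence $W_{a(j)}\geq y\psi_j$.
Theorem~\ref{th:hesse}, followed by the relabelling $j\mapsto a(j)$, gives a projective measurement with $\sum_a\tr W_aP_a\geq3yF_H$.
This contradicts Eq.~(\ref{eq:sep}).

For the Hesse SIC, $B_a\geq wA_a$ makes the witness of Theorem~\ref{th:hesse} at least $w$, so $w\leq F_H$.
\end{proof}

\subsection{Projective simulability and joint measurability}

Proposition~\ref{pr:antipode} is an equivalence only for qubits.
One might hope to restore the equivalence with a better antipode.
A linear map that sends POVMs to POVMs effect by effect must be positive and unital, and we now show that no such map works.
The first step of the proof is a form of the known description of commuting maps on matrix algebras~\cite{bresar}.

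\begin{prop}\label{pr:nogo}
For $d\geq3$, there is no positive unital linear map $L$ on the operators of $\CC^d$ such that every POVM $\bA$ is projective-simulable exactly when $\{\bA,L(\bA)\}$ is jointly measurable.
\end{prop}

\begin{proof}
Suppose that $L$ is such a map, and let $\Pi$ be a projector.
By (F4), $L(\Pi)$ commutes with every projector that commutes with $\Pi$.
Hence $L(\Pi)=\lambda_\Pi\Pi+\mu_\Pi\II$.

If $\psi$ and $\phi$ are orthogonal pure states, then $\psi,\phi,\II$ are linearly independent, so $\lambda_\psi=\lambda_{\psi+\phi}=\lambda_\phi$.
Any two pure states are orthogonal to a common third one, so $\lambda_\psi$ is a constant $\lambda$.
Thus $L(X)=\lambda X+\tr(RX)\II$ for some Hermitian $R$, and positivity requires $R\geq\max\{0,-\lambda\}\II$.
It follows that $L(\bA)$ is a mixture of a trivial POVM with $\bA$ if $\lambda\geq0$, or with $\bar\bA$ if $\lambda<0$.
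So it suffices to find a POVM that is jointly measurable with its antipode but is not projective-simulable.

For $d\geq4$ we use an example from Ref.~\cite{oszmaniec}.
Take the four effects $\frac12\psi_a\otimes\II_2$ on $\CC^4$, with $\psi_a$ the tetrahedral qubit states.
Complete them with $d-4$ orthogonal rank-one projectors.
The $\psi_a$ are linearly independent, so no other POVM has its effects supported inside these.
The POVM is therefore extremal, and since it is not projective, it is not projective-simulable.
All its effects have unit trace, so $\bar A_b=\sum_{a\neq b}A_a/(d-1)$ is a post-processing of it.

For $d=3$, let $\mathbf{H}=(\psi_a/3)$ be the Hesse SIC.
Set $M_{aa}=0$ and
\begin{equation}
M_{ab}=\frac{3}{56}\left(\II-\tfrac23\psi_b\right)\psi_a\left(\II-\tfrac23\psi_b\right)\qquad(a\neq b).
\end{equation}
Using $\sum_b\psi_b=3\II$ and $\sum_b\psi_b\psi_a\psi_b=\frac34(\II+\psi_a)$, we find that the marginals are $\Phi_{47/56}(\mathbf{H})$ and $\Phi_{25/28}(\bar{\mathbf{H}})$.
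Adding noise to the second marginal shows that $\bA=\Phi_{47/56}(\mathbf{H})$ is jointly measurable with $\bar\bA=\Phi_{47/56}(\bar{\mathbf{H}})$.
On $\bA$ the witness of Theorem~\ref{th:hesse} equals $25/28>F_H$, so $\bA$ is not projective-simulable.
\end{proof}

\section{Discussion}

The qubit theory of Ref.~\cite{guerini} has an equivalence and an extremal measurement, and the two behave differently in higher dimensions.
The equivalence with joint measurability survives as Proposition~\ref{pr:antipode}, and no linear antipode can restore it in full.
The extremality of the tetrahedron survives without loss.
For two-outcome simulators, SIC-POVMs are the most robust measurements and their threshold is $t^*_d$.
Equiangular tight frames play the same role when the number of outcomes is fixed.

Our results on projective simulators are less complete.
Corollary~\ref{co:hesse} assumes covariance, which is used only to make the operator $Y$ in (F3) a multiple of the identity.
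We have not removed this assumption, and we have not proved the white-noise conjecture of Ref.~\cite{cobucci} for the Hesse SIC.
The proof of Lemma~\ref{le:dual} applies to any compact convex class of simulators that contains the trivial POVMs.
It therefore reduces that conjecture, and the worst-case threshold for $k\geq3$ outcomes, to inequalities about antipodal families.

\end{document}
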